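\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{S^{n-1}}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Div}{div}

\title{The $L_p$ Minkowski problem for general measures for large negative $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every finite Borel measure of full support on $\Sp$ is shown to be the $L_p$ surface area measure of a convex body once $p$ is sufficiently negative, and the number of such bodies tends to infinity as $p\to-\infty$. For positive $C^1$ densities, all limits of solutions satisfy Lindel\"of's condition from the isoperimetric problem for polytopes, and every nondegenerate polytope satisfying this condition is a limit up to rotation. For constant density and $n\ge3$, the number of non-congruent solutions grows faster than any power of $|p|$.
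\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$. By a \emph{convex body} we mean a compact convex subset of $\R^n$ with interior points. Suppose that the origin is interior to the convex body $K$, and write $\nu_K(y)$ for the outer unit normal at $y\in\partial K$, which is unique for $\HH$-almost all $y$. For $p\in\R$, Lutwak \cite{LUT} defined the \emph{$L_p$ surface area measure} of $K$ on Borel sets $\omega\subset\Sp$ by
$$
S_p(K,\omega)=\int_{\nu_K^{-1}(\omega)}(y\cdot\nu_K(y))^{1-p}\,d\HH(y),
$$
and raised the following question.

\medskip
\noindent\textbf{$L_p$ Minkowski problem:} \textit{Which finite Borel measures $\mu$ on $\Sp$ have the form $S_p(K,\cdot)$, and to what extent does $\mu$ determine $K$?}
\medskip

In this paper a \emph{solution} is a convex body $K$, with the origin in its interior, for which $S_p(K,\cdot)=\mu$. When $d\mu=f\,d\HH$, the support function $h$ of a solution satisfies the Monge-Amp\`ere equation
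\begin{equation}\tag{1.1}
h^{1-p}\det(\nabla^2h+hI)=f\qquad\text{on }\Sp .
\end{equation}

Existence is well understood for $p\ge1$ \cite{CW,HLYZ,LUT,SCH}. For $0\le p<1$ there are theorems for general measures (see, e.g., \cite{BLYZ,CLZ}), and for $-n<p<0$ there are theorems for sufficiently integrable densities \cite{BBCY,CW}. Much less is known below the centro-affine exponent $p=-n$. Zhu \cite{ZHU} solved the problem, for all $p<0$, for discrete measures that have no essential subspace and are not concentrated on a closed hemisphere. Shan \cite{SHAN} extended this to discrete measures whose support satisfies a homological condition. For densities, the basic result is due to Guang, Li and Wang \cite{GLW}.

\medskip
\noindent\textbf{Theorem A.} \emph{If $p<-n$ and $f$ is bounded above and below by positive constants, then (1.1) has a solution.}
\medskip

Measures invariant under an irreducible group can also be treated (see the account in \cite{SHAN}). These results leave out general singular measures and unbounded densities. They also produce just one solution, whereas the examples with several solutions in \cite{HLW,JLW,LI} use specially chosen data.

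A much fuller picture is available when $n=2$ and $f=1$, thanks to Andrews \cite{AN2}.

\medskip
\noindent\textbf{Theorem B.} \emph{Let $n=2$, $f=1$ and $p<-2$. Up to rotation, the solutions of (1.1) are the unit disc and one body with $k$-fold symmetry for each integer $k$ with $3\le k<\sqrt{2-p}$. As $p\to-\infty$, this body converges to a regular $k$-gon.}
\medskip

For $n\ge3$ and $f=1$, non-spherical solutions have been constructed by imposing symmetry or by bifurcation \cite{AN1,AR,DLL,LL,BIF}. Du, Wang and Zhu \cite{DWZ} took up the question of the limit shapes as $p\to-\infty$, and proved by a group-invariant method that every regular polytope circumscribed about the unit ball occurs.

Our main theorem gives existence and multiplicity without any regularity, symmetry or non-concentration hypothesis. Let $D(u,\delta)=\{u'\in\Sp:|u'-u|\le\delta\}$.

\begin{theorem}
There are constants $\delta_n,c_n>0$, depending only on $n$, with the following property. Let $p<0$ and $0<\delta\le\delta_n$, and let $\mu$ be a non-zero finite Borel measure on $\Sp$ such that
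\begin{equation}\tag{1.2}
\mu(D(u,\delta))\ge e^{p\delta}\mu(\Sp)\qquad\text{for all }u\in\Sp .
\end{equation}
Then $\mu$ is the $L_p$ surface area measure of at least $c_n\delta^{-\frac{n-1}{n+1}}$ convex bodies containing the origin in their interiors.
\end{theorem}

\begin{corollary}
Let $\mu$ be a finite Borel measure whose support is $\Sp$. Then the $L_p$ Minkowski problem for $\mu$ is solvable for all sufficiently negative $p$, and the number of solutions tends to infinity as $p\to-\infty$. If $\mu$ dominates a positive multiple of $\HH$, then for sufficiently negative $p$ there are at least
$$
c\,\big(|p|/\log|p|\big)^{\frac{n-1}{n+1}}
$$
solutions, where $c>0$ depends only on $n$.
\end{corollary}

The threshold for $p$ has to depend on $\mu$. Also, it would not be enough to assume that $\mu$ is not concentrated on a closed hemisphere. Both facts follow from Proposition 5.1.

We turn to the limit shapes. Call a convex body $K$ a \emph{Lindel\"of body} if
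\begin{equation}\tag{1.3}
\int_{\partial K}(y-\nu_K(y))\cdot\zeta(\nu_K(y))\,d\HH(y)=0\qquad\text{for all continuous }\zeta:\Sp\to\R^n .
\end{equation}
For a polytope, this says that every facet touches the unit ball $B$ at the centroid of that facet. This is the classical necessary condition of Lindel\"of and Minkowski for a polytope to have, up to similarity, the least isoperimetric quotient among polytopes with the same number of facets (see \cite{GR}). The ball and the right circular cylinder circumscribed about it are also Lindel\"of bodies.

Among the polytopes with $N$ facets circumscribed about $B$, the Lindel\"of polytopes are the critical points of the volume as a function of the facet normals. We call such a polytope \emph{nondegenerate} if this function is $C^2$ near it (as it is for simple polytopes) and the kernel of its Hessian consists of the infinitesimal rotations.

\begin{theorem}
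Let $f\in C^1(\Sp)$ be positive.

\emph{(i)} If $p_j\to-\infty$ and $K_j$ solves (1.1) with $p=p_j$, then a subsequence of $K_j$ converges to a Lindel\"of body.

\emph{(ii)} Let $\mathcal P$ be either the set of rotations of a nondegenerate Lindel\"of polytope or, for some $N\ge n+1$, the set of polytopes of least volume among those with $N$ facets circumscribed about $B$. Then for all sufficiently negative $p$ there is a solution $K_p$ of (1.1) such that the Hausdorff distance from $K_p$ to $\mathcal P$ tends to $0$ as $p\to-\infty$.
\end{theorem}

Thus, for every such $f$, there are limit polytopes with any number $N\ge n+1$ of facets. For $n\ge3$, only finitely many values of $N$ belong to regular polytopes.

The number of solutions in Theorem B is of order $\sqrt{|p|}$. Higher dimensions behave very differently.

\begin{theorem}
Let $n\ge3$ and $f=1$. For all sufficiently negative $p$, equation (1.1) has at least $\exp\big(|p|^{1/(25n)}\big)$ pairwise non-congruent solutions.
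\end{theorem}

These solutions are smooth and uniformly convex (see \cite[Proposition 1.2]{CW}). Their boundaries shrink self-similarly under the flow by the power $1/(1-p)$ of the Gauss curvature. We do not claim that the growth rates in Corollary 1.2 and Theorem 1.4 are optimal, and we do not decide which degenerate or non-polytopal Lindel\"of bodies are limits.

The proofs use polytopes, but not to approximate $\mu$. Under (1.2), the functional whose critical points solve the problem is close to $\log\big(V(K)/(\min h_K)^n\big)$, which does not involve $\mu$. We show that the best polytopes with $N$ facets give a min-max value of the latter functional which survives perturbation. The key estimate, Lemma 3.2, says that splitting a point of contact with $B$ lowers the volume to first order.

Topological methods were brought to the range $p<-n$ in \cite{GLW}, with families of ellipsoids. Test families concentrated at finitely many points go back to Bahri and Coron \cite{BC} (see also \cite{DM}). Locating a critical point by a gradient bound on an annulus is a device from singular perturbation theory (see, e.g., \cite{BJ}).

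\section{Preliminaries}

This section fixes notation and recalls the facts that we use. Our reference for convex bodies is \cite{SCH}.

We write $V$ for volume, $\sigma$ for the rotation invariant probability measure on $\Sp$, and $\|\cdot\|_1$ for the norm of $L^1(\sigma)$. Distances on $\Sp$ are Euclidean, and $\pos$ denotes the positive hull. The letters $c$ and $C$ stand for positive constants which may change from line to line. They depend only on $n$, except in Section 6, where they may also depend on $f$. In hypotheses, $c$ is understood to be sufficiently small.

Let $K$ be a convex body with the origin in its interior. We denote its support function by $h_K$, its surface area measure by $S_K$, and its gauge by $g_K(y)=\min\{t\ge0:y\in tK\}$. Thus $dS_p(K,\cdot)=h_K^{1-p}dS_K$, and
$$
d\bar V_K=\frac{h_K\,dS_K}{nV(K)}
$$
is a probability measure. For continuous $\phi$, the integral $\int_{\partial K}\phi(y,\nu_K(y))\,d\HH(y)$ depends continuously on $K$, by the weak continuity of support measures \cite[Section 4.2]{SCH}.

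For a positive continuous function $h$ on $\Sp$, the Wulff shape
$$
[h]=\{y:y\cdot u\le h(u)\text{ for all }u\in\Sp\}
$$
depends continuously on $h$ and satisfies $h_{[h]}\le h$. By Aleksandrov's lemma \cite[Lemmas 7.5.1 and 7.5.3]{SCH}, for continuous $\varphi$,
\begin{equation}\tag{2.1}
\frac{d}{d\tau}\Big|_{\tau=0}\log V([he^{\tau\varphi}])=n\int\varphi\,d\bar V_{[h]} .
\end{equation}

Let $\K$ be the set of convex bodies with $\min_{\Sp}h_K=1$. A \emph{contact point} of $K\in\K$ is a $u\in\Sp$ with $h_K(u)=1$, that is, a point of $\Sp\cap\partial K$. Put
$$
W(K)=\log V(K),\qquad \varrho(K,L)=\max_{\Sp}|\log h_K-\log h_L| .
$$
The metric $\varrho$ induces the Hausdorff topology on $\K$, and there
$$
|W(K)-W(L)|\le n\varrho(K,L),\qquad\|g_K-g_L\|_1\le\varrho(K,L).
$$
Since $B\subset K$, we have $|y|\le CV(K)$ for $y\in K\in\K$. Fix $R=R(n)\ge5n$ such that $K\subset RB$ whenever $K\in\K$ and $W(K)\le W(nB)+1$. By polar coordinates,
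\begin{equation}\tag{2.2}
c\|g_K-g_L\|_1\le V(K\triangle L)\le C\|g_K-g_L\|_1\qquad\text{if }B\subset K,L\subset RB.
\end{equation}

For a finite set $X\subset\Sp$ let
$$
P_X=\{y:y\cdot x\le1\text{ for all }x\in X\},\qquad g_X(y)=\max_{x\in X}x\cdot y,\qquad v(X)=\log V(P_X).
$$
Let $F_x$ be the facet of $P_X$ with normal $x$. We say that $X$ is \emph{$a$-separated} if its points are at mutual distances at least $a$. In that case $F_x$ contains the $(n-1)$-ball of radius $a/2$ about $x$.

The $N$-point subsets of $\Sp$ that lie in no closed hemisphere form a smooth manifold $\X_N$. We write $d(X,X')$ for the Hausdorff distance. For $X\in\X_N$, the polytope $P_X$ belongs to $\K$ and has gauge $g_X$, and
\begin{equation}\tag{2.3}
V(P_X)=V(B)\int g_X^{-n}\,d\sigma=V(B)\int\Big(1-\tfrac12\dist(u,X)^2\Big)^{-n}d\sigma(u).
\end{equation}
If the points $x$ move with velocities $\dot x\perp x$, differentiation under the integral shows that $V(P_X)$ has derivative $-\sum_x\int_{F_x}y\cdot\dot x\,d\HH(y)$. So $X$ is a critical point of $v$ exactly when $P_X$ is a Lindel\"of polytope.

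A Lindel\"of polytope $P$ lies in $nB$. Indeed, (1.3) and the divergence theorem give $\int u\otimes u\,dS_P=V(P)I$. For $y\in P$, integration of $(1-y\cdot u)(|y|+y\cdot u)\ge0$ against $S_P$ then gives $n|y|-|y|^2\ge0$.

For a finite group $G\subset O(n)$, let $\K^G$ and $\X_N^G$ consist of the $G$-invariant members of $\K$ and $\X_N$. Each component of $\X_N^G$ is a smooth manifold. A chart near $X_0$ is obtained by projecting, for each $x\in X_0$, the point of $X$ near $x$ onto $x^\perp$. It takes values in the space of $G$-equivariant families of tangent vectors.

Finally, we use the degree mod $2$. It is defined for a continuous map from a $k$-manifold to $\R^k$ with compact zero set, by counting the zeros of a generic smooth approximation. It vanishes if there are no zeros, and it is unchanged by restriction to an open set containing the zeros. Moreover, let $\D$ be a $k$-manifold, let $O\subset[0,T]\times\D$ be open, and let $\Phi:O\to\R^k$ be continuous with compact zero set. Then the degree of $\Phi(\tau,\cdot)$ on the slice of $O$ at $\tau$ does not depend on $\tau$.

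\section{Polytopes circumscribed about the unit ball}

The three estimates in this section do not involve $\mu$ or $p$.

\begin{lemma}
Let $X\subset\Sp$ be finite, $u\in\Sp$ and $d=\dist(u,X)$.

\emph{(i)} If $0<t\le d$, then $P_X$ contains the cylinder
$$
Z(u,t)=\{(1+\tau)u+w:\ w\perp u,\ |w|\le t/4,\ 0\le\tau\le t^2/4\}.
$$

\emph{(ii)} If $X$ is $a$-separated, $0<a\le1$, $\theta\ge0$, and $K$ is a convex body with $h_K(u)\le1+\theta$, then
$$
V(P_X\setminus K)\ge ca^n\min(d,a)-C\theta .
$$
\end{lemma}

\begin{proof}
For $x\in X$ put $l=|x-u|\ge t$. On $Z(u,t)$ we have
$$
((1+\tau)u+w)\cdot x\le1-l^2/2+\tau+|w|l\le1,
$$
which proves (i).

For (ii) we may assume $d>0$. If $d\ge a/4$, then $Z(u,a/4)\subset P_X$. If $d<a/4$, let $x$ be the point of $X$ nearest to $u$. Then $Z(u,a/2)\subset P_{X\setminus\{x\}}$. The component of $x$ orthogonal to $u$ has length at least $d/2$; let $e$ be its direction. The points of $Z(u,a/2)$ with $w\cdot e\le-a/16$ and $\tau\le ad/32$ have inner product at most $1$ with $x$, so they lie in $P_X$.

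In both cases $P_X$ contains a right cylinder of height at least $ca\min(d,a)$, whose base lies in $u+u^\perp$ and has area between $ca^{n-1}$ and $C$. The part of it where $\tau>\theta$ misses $K$.
\end{proof}

\begin{lemma}
There is a constant $c_0\in(0,\frac1{4R}]$ such that the following holds. Let $0<a\le1$, $b\ge a$ and $0<r\le c_0a^nb^{1-n}$. Let $X\in\X_N$ be $a$-separated, with $F_x\subset x+bB$ for all $x\in X$. If $K$ is a convex body with the origin in its interior and
$$
x\in\pos\{u\in D(x,2r):h_K(u)\le1\}\qquad\text{for all }x\in X,
$$
then
$$
V(K)\le V(P_X)-\tfrac12V(P_X\setminus K).
$$
\end{lemma}

\begin{proof}
Fix $x\in X$ and let $Y_x=\{u\in D(x,2r):h_K(u)\le1\}$. Let $u_x$ be a point of $Y_x$ farthest from $x$, and put $l_x=|u_x-x|\le2r$. Note that $g_K(y)\ge y\cdot u$ for all $u\in Y_x$.

Let $x+w\in F_x$. Since $w\perp x$ and $x\in\pos Y_x$, some $u\in Y_x$ has $u\cdot w\ge0$. Using this $u$ or $u_x$, we get
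$$
g_K(x+w)\ge1-l_x^2/2+(u_x\cdot w)_+ .
$$
Here $l_x\le1$ and $|u_x\cdot w|\le2rb\le1$, so
\begin{equation}\tag{3.1}
g_K(x+w)^{-n}\le1+Cl_x^2-c(u_x\cdot w)_+ .
\end{equation}
The component of $u_x$ orthogonal to $x$ has length at least $l_x/2$, and $F_x$ contains the ball of radius $a/2$ about $x$. Hence the integral of $(u_x\cdot w)_+$ over $F_x$ is at least $ca^nl_x$.

Decompose $\R^n$ into the cones over the facets. By (3.1),
\begin{align*}
V(K\setminus P_X)&=\frac1n\sum_x\int_{F_x}(g_K^{-n}-1)_+\,d\HH\le Cb^{n-1}\sum_xl_x^2,\\
V(P_X\setminus K)&=\frac1n\sum_x\int_{F_x}(1-g_K^{-n})_+\,d\HH\ge ca^n\sum_xl_x-Cb^{n-1}\sum_xl_x^2 .
\end{align*}
Since $b^{n-1}l_x\le2c_0a^n$, a small $c_0$ gives $V(K\setminus P_X)\le\frac12V(P_X\setminus K)$, which is the assertion.
\end{proof}

Let $V_N$ be the least value of $V(P_X)$ over sets $X$ with at most $N$ points, so that $V_n=\infty$. For $N\ge n+1$ the minimum is attained, and comparison with the regular simplex gives $V_N\le V(nB)$. For exact minimizers, the next lemma is the Delone property found by Gruber \cite{GR}. We need it for near-minimizers, so we include a proof.

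\begin{lemma}
Let $N\ge n+1$ and $\ell=N^{-1/(n-1)}$. Then $V_{N-1}-V_N\ge c\ell^{n+1}$. If $X$ has at most $N$ points and $V(P_X)\le V_N+c\ell^{n+1}$, then $X$ has exactly $N$ points, $X$ is $c\ell$-separated, and $F_x\subset x+C\ell B$ for all $x\in X$.
\end{lemma}

\begin{proof}
Given $N-1$ points of $\Sp$, some point of $\Sp$ is at distance at least $c\ell$ from all of them. Adding it and using Lemma 3.1(i) gives $V_{N-1}-V_N\ge2c_1\ell^{n+1}$ for some $c_1=c_1(n)>0$.

Suppose $V(P_X)\le V_N+c_1\ell^{n+1}$. Then $X$ has $N$ points. For each fixed $N$ such sets form a compact subset of $\X_N$, so it is enough to treat large $N$.

Put $d(u)=\dist(u,X)$ and $\Delta=\max d$. By (2.3) and comparison with a $C\ell$-net, $\int d^2\,d\sigma\le C\ell^2$. As $d$ is $1$-Lipschitz, $\Delta\le1/10$ for large $N$. Let $E_x\subset\Sp$ be the Voronoi cell of $x$, and let $d_x=\dist(x,X\setminus\{x\})\le2\Delta$. Deleting $x$ changes $d$ only on $E_x$, and by at most $d_x$. By (2.3), it increases the volume by an amount
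\begin{equation}\tag{3.2}
e_x\le C\int_{E_x}d_x(d+d_x)\,d\sigma .
\end{equation}
The cell $E_x$ contains $D(x,d_x/2)$, so $d\ge d_x/4$ on a fixed proportion of $E_x$. Thus $e_x\le C\int_{E_x}d^2\,d\sigma$, and some $x$ has $e_x\le C\ell^2/N=C\ell^{n+1}$.

Replace this $x$ by a point where $d=\Delta$. By Lemma 3.1(i),
$$
V_N\le V(P_X)+C\ell^{n+1}-c\Delta^{n+1}.
$$
Hence $\Delta\le C\ell$, which gives the bound on the facets. Now (3.2) yields, for every $x\in X$,
$$
c_1\ell^{n+1}\le V_{N-1}-V(P_X)\le e_x\le C\ell^nd_x ,
$$
so $d_x\ge c\ell$.
\end{proof}

\section{A min-max problem related to the $L_p$ Minkowski problem}

Throughout this section $q=-p>0$, $G\subset O(n)$ is a finite group, and $\mu$ is a $G$-invariant probability measure that satisfies (1.2). We put
$$
\eps=n(R+1)\delta .
$$
For a positive continuous function $h$ on $\Sp$, define
$$
J(h)=\log V([h])+\frac nq\log\int h^{-q}\,d\mu,\qquad d\pi_h=\frac{h^{-q}\,d\mu}{\int h^{-q}\,d\mu}.
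$$
Write $J(K)$ and $\pi_K$ when $h=h_K$. The functional $J$ is invariant under scaling, and $J([h])\ge J(h)$. By (2.1),
\begin{equation}\tag{4.1}
\frac d{d\tau}\Big|_{\tau=0}J(he^{\tau\varphi})=n\int\varphi\,d(\bar V_{[h]}-\pi_h).
\end{equation}
Let $s(K)$ be the total variation norm of $\bar V_K-\pi_K$. Then $s(K)=0$ if and only if $S_p(K,\cdot)$ is proportional to $\mu$. In that case, for any $\Lambda>0$,
\begin{equation}\tag{4.2}
S_p(\lambda K,\cdot)=\Lambda\mu\qquad\text{for}\qquad\lambda^{n+q}=\frac{\Lambda\int h_K^{-q}\,d\mu}{nV(K)} .
\end{equation}
So our task is to find zeros of $s$ in $\K$.

\begin{lemma}
Every $K\in\K$ satisfies $J(K)\le W(K)$. If also $K\subset RB$, then
$$
e^{-q(R+1)\delta}\le\int h_K^{-q}\,d\mu\le1,\qquad J(K)\ge W(K)-\eps,\qquad\pi_K\big(\{h_K>e^{(R+2)\delta}\}\big)\le e^{-q\delta}.
$$
\end{lemma}

\begin{proof}
Since $h_K\ge1$, the integral is at most $1$. If $K\subset RB$, then $h_K$ is $R$-Lipschitz, so $h_K\le e^{R\delta}$ on the cap of radius $\delta$ about a contact point. With (1.2) this gives the lower bound for the integral. The other statements follow from these two bounds.
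\end{proof}

We now describe the configurations that produce critical points. Let $0<a,\eta\le1$, $b\ge a$ and $0<r\le c_0a^nb^{1-n}$. A \emph{link} with parameters $(a,b,r,\eta)$ consists of a connected submanifold $\Omega$ of $\X_N^G$, without boundary and with compact closure, a point $X_0\in\Omega$ with $v_0:=v(X_0)\le W(nB)$, and a continuous map
$$
\alpha:\mathcal N=\{X\in\X_N^G:d(X,X_0)\le r\}\to\R^{\dim\Omega}.
$$
With $\mathcal Z=\alpha^{-1}(0)$, we require the following.
\begin{itemize}
\item[(L1)] $\mathcal Z\cap\overline\Omega=\{X_0\}$, and $\alpha$ restricts to a chart of $\Omega$ near $X_0$.
\item[(L2)] $v\ge v_0$ on $\Omega$, and $v\ge v_0+\eta$ on $\overline\Omega\setminus\Omega$.
\item[(L3)] $v\le v_0$ on $\mathcal Z$, and $v(X)\le v_0-\eta$ if $X\in\mathcal Z$ and $d(X,X_0)\ge r/2$.
\item[(L4)] Every $X\in\overline\Omega\cup\mathcal Z$ is $a$-separated, and $F_x\subset x+bB$ whenever $x\in X\in\mathcal Z$.
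\end{itemize}
Since $r\le a/(4R)$, the set $\mathcal N$ is compact, and each of its members has one point in each cap $D(x,r)$, $x\in X_0$.

The main example is a \emph{well} with parameters $(a,\eta)$. By this we mean a component $\Omega$ of $\{X\in\X_N^G:v(X)<v_0+\eta\}$ such that $\inf_\Omega v=v_0\le W(nB)$ and all members of $\Omega$ are $a$-separated. The closure of a well is compact. Take for $X_0$ a minimum point of $v$ in $\Omega$, and for $\alpha$ the chart described in Section 2. Then $\mathcal Z=\{X_0\}$. We get a link with $r=c_0a^nb^{1-n}$, for any $b\ge a$ such that $F_x\subset x+bB$ for all $x\in X_0$. The choice $b=R$ is always possible.

Given a link, let $\D$ be the set of pairs $z=(X,t)$, where $X\in\Omega$ and $t:X\to\R$ is a $G$-invariant function with sum zero. It is a vector bundle over $\Omega$. Define
$$
K_0(z)=\{y:y\cdot x\le e^{t(x)-\min t}\text{ for all }x\in X\}\in\K^G .
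$$
This polytope contains $P_X$, so $W(K_0(z))\ge v_0$. Its contact points are the points of $X$ at which $t$ is least. The next lemma shows that this family cannot be deformed so as to lie well above the level $v_0$.

\begin{lemma}
Suppose a link is given and $\delta\le c\min(\eta,a^nr)$. Let $K_\tau(z)\in\K^G$, $(\tau,z)\in[0,T]\times\D$, be a continuous deformation of $K_0(z)$. Assume that $W(K_\tau(z))\ge v_0-\eps$ everywhere, and that $K_\tau(z)=K_0(z)$ whenever $W(K_0(z))\ge v_0+3\eps$. Then $W(K_T(z))\le v_0+\eps$ for some $z\in\D$.
\end{lemma}

\begin{proof}
\emph{Step 1. The set of $z$ with $W(K_0(z))\le v_0+3\eps$ is compact.} For such $z=(X,t)$ we have $v(X)\le v_0+3\eps<v_0+\eta$, so $X$ lies in a compact subset of $\Omega$ by (L2). Let $t$ be largest at $x$. By Lemma 3.1(i), $K_0(z)$ contains the part of $Z(x,a)$ of height at most $\max t-\min t$. Hence
$$
ca^{n-1}\min(\max t-\min t,\,a^2)\le V(K_0(z))-V(P_X)\le C\eps .
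$$
Since $\delta\le ca^{n+1}$, it follows that $\max t-\min t\le a^2$.

\emph{Step 2. A test map.} Fix $0<\theta\le\eps/n$, to be chosen small in Step 3. For $K\in\K^G$ and $x\in X_0$, let $m_x(K)=\min_{D(x,r)}h_K$, and let $\beta_x(K)\in D(x,r)$ be the unit vector in the direction of
$$
\int_{D(x,r)}u\,\big(m_x(K)+\theta-h_K(u)\big)_+\,d\sigma(u).
$$
Put $\beta(K)=\{\beta_x(K):x\in X_0\}\in\mathcal N$, and let $\bar m(K)$ be the mean of the numbers $m_x(K)$. The map
$$
\Phi(K)=\Big(\alpha(\beta(K)),\ \big(m_x(K)-\bar m(K)\big)_{x\in X_0}\Big)
$$
is continuous. Its second component is a $G$-invariant function on $X_0$ with sum zero, so $\Phi$ takes values in a vector space of dimension $\dim\D$. Let $\mathcal U\subset\K^G$ be the open set of bodies all of whose contact points are at distance less than $r$ from $X_0$.

Suppose $K\in\overline{\mathcal U}$ and $\Phi(K)=0$. Some $m_x(K)$ equals $1$, hence all do. Also $X=\beta(K)\in\mathcal Z$. Each $\beta_x(K)$ is a positive combination of points of $D(x,r)\subset D(\beta_x(K),2r)$ at which $h_K\le1+\theta$. Lemma 3.2, applied to $X$ and $K/(1+\theta)$, gives
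\begin{equation}\tag{4.3}
W(K)\le v(X)+\eps-cV(P_X\setminus K)\le v_0+\eps .
\end{equation}
Suppose in addition that $K\notin\mathcal U$. Then $K$ has a contact point $u$ with $\dist(u,X_0)\ge r$. If $d(X,X_0)\ge r/2$, then $v(X)\le v_0-\eta$. Otherwise $\dist(u,X)\ge r/2$, and Lemma 3.1(ii) gives $V(P_X\setminus K)\ge ca^nr$. In both cases (4.3) and the smallness of $\delta$ give $W(K)<v_0-\eps$. So $K$ is not one of the bodies $K_\tau(z)$.

Consider the map $(\tau,z)\mapsto\Phi(K_\tau(z))$ on the open set $O=\{(\tau,z):K_\tau(z)\in\mathcal U\}$. We have just shown that its zero set is closed in $[0,T]\times\D$. At a zero, (4.3) and the hypothesis on the deformation give $W(K_0(z))\le v_0+3\eps$. So the zero set is compact, by Step 1. By (4.3) and homotopy invariance, it remains to show that the degree at $\tau=0$ is $1$.

\emph{Step 3. The degree at $\tau=0$.} Let $\D_1=\{(X,t)\in\D:d(X,X_0)<r\}$, so that $\{0\}\times\D_1\subset O$. If $(0,X,t)\in O$ is a zero, then each of the $N$ caps $D(x,r)$ contains a contact point of $K_0(X,t)$. Hence all points of $X$ are contact points, and $(X,t)\in\D_1$. We may therefore compute the degree on $\D_1$.

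On $\D_1$ we regard $t$ as a function on $X_0$ and put $\Psi(X,t)=(\alpha(X),t)$. By (L1), $\Psi$ has degree $1$. Consider the linear homotopy from $\Phi\circ K_0$ to $\Psi$.

If $t\ne0$, then $m_x=1$ where $t$ is least and $m_x>1$ elsewhere. So the second components of both maps are negative where $t$ is least, and the homotopy does not vanish.

If $t=0$, then $K_0(X,t)=P_X$. By Lemma 3.1(ii), for small $\theta$ every $u$ with $h_{P_X}(u)\le1+\theta$ is within $C\theta/a^n$ of $X$. Thus $\alpha(\beta(P_X))-\alpha(X)\to0$ uniformly as $\theta\to0$. By (L1), $|\alpha|$ has a positive lower bound on $\overline\Omega\cap\mathcal N$ outside any neighbourhood of $X_0$. So for small $\theta$ the zeros of the homotopy stay in a compact neighbourhood of $(X_0,0)$ in $\D_1$, and the degree of $\Phi\circ K_0$ is $1$.
\end{proof}

\begin{lemma}
Suppose a link is given and $\delta\le c\min(\eta,a^nr)$. Then there is a $K\in\K^G$ with $s(K)=0$ and $|W(K)-v_0|\le2\eps$.

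Suppose moreover that $\psi:\K^G\to[0,\infty)$ is $1$-Lipschitz for $\varrho$, and that $\kappa,s_0>0$ satisfy $\kappa s_0>4\eps$ and
\begin{itemize}
\item[(a)] $\psi(K_0(z))\le\kappa$ whenever $W(K_0(z))\le v_0+2\eps$;
\item[(b)] $s(L)\ge s_0$ whenever $L\in\K^G$, $|W(L)-v_0|\le2\eps$ and $\kappa\le\psi(L)\le4\kappa$.
\end{itemize}
Then $K$ can be chosen with $\psi(K)\le4\kappa$.
\end{lemma}

\begin{proof}
The first statement is the case $\psi=0$, $\kappa=s_0=1$ of the second. Assume that $s$ has no zero in the compact set
$$
\mathcal C=\{L\in\K^G:|W(L)-v_0|\le2\eps,\ \psi(L)\le4\kappa\}.
$$
For $L\in\mathcal C$, choose a continuous $G$-invariant function $\varphi_L$ with $|\varphi_L|\le1$ and a number $0<\omega_L\le\min(\kappa/2,\eps/n)$ such that
\begin{equation}\tag{4.4}
\int\varphi_L\,d(\bar V_{[h]}-\pi_h)>\frac{s(L)}2\qquad\text{whenever }\max|\log h-\log h_L|\le2\omega_L .
\end{equation}
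This is possible because $\bar V_L-\pi_L$ is $G$-invariant and the integral is continuous in $h$. Cover $\mathcal C$ by finitely many open $\varrho$-balls with centres $L_j\in\mathcal C$ and radii $\omega_{L_j}$. Choose continuous functions $\chi_j\ge0$ on $\K^G$, vanishing outside these balls, with $\sum\chi_j\le1$ everywhere and $\sum\chi_j=1$ on $\mathcal C$. Put $\tau_0=\min\omega_{L_j}$.

For $K\in\K^G$ and $0\le\tau\le\tau_0$, let $T_\tau K$ be the dilate of
$$
\Big[h_K\exp\Big(\tau\sum_j\chi_j(K)\varphi_{L_j}\Big)\Big]
$$
that belongs to $\K$. Then $T_\tau K\in\K^G$ is continuous in $(\tau,K)$, and $\varrho(T_\tau K,K)\le2\tau$. Also $T_\tau K=K$ if $|W(K)-v_0|\ge3\eps$. Integrating (4.1) and using (4.4), $n\ge2$ and $J([h])\ge J(h)$, we obtain
\begin{equation}\tag{4.5}
J(T_\tau K)\ge J(K)+\tau\sum_j\chi_j(K)s(L_j).
\end{equation}

Fix a positive integer $M$, and define $K_{i\tau_0+\tau}(z)=T_\tau K_{i\tau_0}(z)$ for $0\le i<M$ and $0\le\tau\le\tau_0$. If $W(K_0(z))\ge v_0+3\eps$, the body does not move. Otherwise $K_0(z)\subset RB$, and Lemma 4.1 and (4.5) give
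$$
W(K_\tau(z))\ge J(K_\tau(z))\ge J(K_0(z))\ge v_0-\eps .
$$
By Lemma 4.2 there is a $z$ such that the bodies $K^i=K_{i\tau_0}(z)$ satisfy $W(K^M)\le v_0+\eps$. No $K^i$ has $W(K^i)\ge v_0+3\eps$, since it would not move afterwards. Hence all $K^i$ lie in $RB$, and
\begin{equation}\tag{4.6}
v_0-\eps\le J(K^0)\le\dots\le J(K^M)\le v_0+\eps,\qquad|W(K^i)-v_0|\le2\eps .
\end{equation}

By (a), $\psi(K^0)\le\kappa$, and each step changes $\psi$ by at most $2\tau_0\le\kappa$. If some $\psi(K^i)$ exceeded $4\kappa$, there would be at least $\kappa/(2\tau_0)$ indices $i<M$ with $2\kappa\le\psi(K^i)\le4\kappa$. For such an index $K^i\in\mathcal C$, and (b) applies to every $L_j$ with $\chi_j(K^i)>0$. By (4.5), these steps would raise $J$ by at least $\kappa s_0/2>2\eps$ in total, contrary to (4.6).

So all $K^i$ belong to $\mathcal C$. Now (4.5) and (4.6) give $M\tau_0\min_js(L_j)\le2\eps$, which is false for large $M$.
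\end{proof}

\section{The proof of the main theorem}

\begin{proof}[Proof of Theorem 1.1]
By (4.2) we may assume that $\mu$ is a probability measure. Let $G$ be trivial, let $N\ge n+1$, and put $\ell=N^{-1/(n-1)}$. By Lemma 3.3, a minimizer of $v$ on $\X_N$ lies in a well with $v_0=\log V_N$, $a=c\ell$ and $\eta=c\ell^{n+1}$. We may take $b=C\ell$, and then $r\ge c\ell$. So, if
\begin{equation}\tag{5.1}
\delta\le cN^{-\frac{n+1}{n-1}},
\end{equation}
Lemma 4.3 gives a body $K_N\in\K$ with
$$
s(K_N)=0,\qquad|\log V(K_N)-\log V_N|\le2\eps .
$$
Lemma 3.3 also gives $\log V_{N-1}-\log V_N\ge c\ell^{n+1}$, and this exceeds $4\eps$ if the constant in (5.1) is small. Therefore the bodies $K_N$, for $n+1\le N\le c\delta^{-(n-1)/(n+1)}$, are distinct members of $\K$. By (4.2), suitable dilates of them are distinct solutions. For small $\delta_n$, there are at least $c_n\delta^{-(n-1)/(n+1)}$ such $N$.
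\end{proof}

\begin{proof}[Proof of Corollary 1.2]
Fix $\delta\le\delta_n$. Every cap of radius $\delta$ contains one of finitely many fixed caps of radius $\delta/2$, and these have positive measure. So (1.2) holds for all sufficiently negative $p$. As $\delta$ can be arbitrarily small, the first statement follows.

If $\mu$ dominates a positive multiple of $\HH$, take $\delta=n\log|p|/|p|$. Then $e^{p\delta}=|p|^{-n}=o(\delta^{n-1})$, so (1.2) holds for sufficiently negative $p$.
\end{proof}

The following examples rest on the obstruction of Chou and Wang \cite{CW}. Examples of the second kind were given in \cite{DLL}.

\begin{proposition}
Let $p<-n$ and $d\mu=f\,d\HH$. If $f$ is the indicator function of $\{u:u_n^2>1/n\}$, or if $f(u)=|u_n|^{-p-n}$, then there is no solution.
\end{proposition}

\begin{proof}
Let $q=-p$, $A=\mathrm{diag}(-1,\dots,-1,n-1)$ and $w(y)=|y|^{q-n}f(y/|y|)$. Suppose $K$ is a solution, with polar body $K^*$. By a change of variables and polar coordinates,
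$$
I(t):=\int_{K^*}w(e^{tA}y)\,dy=\frac1q\int_{\Sp}h_K(e^{-tA}u)^{-q}\,d\mu(u).
$$
The measure $dS_K=h_K^{-q-1}d\mu$ is absolutely continuous, so dominated convergence gives
$$
I'(0)=\int Dh_K(u)\cdot Au\,dS_K(u)=\int_{\partial K}y\cdot A\nu_K(y)\,d\HH(y)=V(K)\operatorname{tr}A=0 .
$$
In both cases $w(e^{tA}y)\ge w(y)$ for $t\ge0$, and the derivative at $t=0$ is positive when $y_n^2>|y|^2/n$. Fatou's lemma gives $I'(0)>0$, a contradiction.
\end{proof}

\section{The limit shapes}

In this section $f\in C^1(\Sp)$ is positive and $G$-invariant, and $\mu$ is the probability measure proportional to $f\sigma$. We take $q=-p$ large and
$$
\delta=\frac{n\log q}{q}.
$$
Then (1.2) holds, and both $1/q$ and $e^{-q\delta}$ are at most $\delta$. For $K\in\K$ with $K\subset RB$ and fixed $\Lambda$, Lemma 4.1 shows that the factor $\lambda$ in (4.2) tends to $1$ uniformly as $q\to\infty$. So it suffices to study the zeros of $s$ in $\K$.

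\begin{lemma}
If $K\in\K$ and $\xi$ is a $C^1$ tangent vector field on $\Sp$, then
$$
\frac1{nV(K)}\Big|\int_{\partial K}y\cdot\xi(\nu_K(y))\,d\HH(y)\Big|\le2s(K)\max h_K\,\max|\xi|+\frac1q\max\frac{|\Div(f\xi)|}{f}.
$$
\end{lemma}

\begin{proof}
Let $E\subset\Sp$ be the set where $h_K$ is not differentiable. Then $\pi_K(E)=0$, so $\bar V_K(E)\le s(K)$. The points $y$ with $\nu_K(y)\in E$ therefore contribute at most $s(K)\max h_K\max|\xi|$ to the left side.

At the other points $y=Dh_K(\nu_K(y))$, and their contribution is $\int_{\Sp\setminus E}\xi\cdot\nabla\log h_K\,d\bar V_K$. Replacing $\bar V_K$ by $\pi_K$ costs at most $s(K)\max h_K\max|\xi|$. Finally, integration by parts gives
$$
\int\xi\cdot\nabla\log h_K\,d\pi_K=\frac1q\int\frac{\Div(f\xi)}f\,d\pi_K ,
$$
and the lemma follows.
\end{proof}

\begin{lemma}
Let $q_j\to\infty$, and let $K_j\in\K$ converge to $K$, with $K_j\subset RB$. If $s(K_j)\to0$, where $s(K_j)$ is computed with $q=q_j$, then $K$ is a Lindel\"of body.
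\end{lemma}

\begin{proof}
By Lemma 4.1, $\int(h_{K_j}-1)\,d\bar V_{K_j}\to0$. Hence $h_K=1$ almost everywhere for $S_K$, which gives (1.3) when $\zeta(u)$ is parallel to $u$. Lemma 6.1 gives (1.3) for $C^1$ tangent fields, and so by approximation for continuous ones.
\end{proof}

The next lemma says that an almost critical body close to a circumscribed polytope is much closer to another one with the same number of facets.

\begin{lemma}
Let $K\in\K^G$, and let $X\in\X_N^G$ be $a$-separated, where $0<a\le1$ and $K,P_X\subset RB$. Suppose $\|g_K-g_X\|_1\le\kappa$ and $\delta\le\kappa\le ca^{2n}$. Then there is an $X'\in\X_N^G$ such that
$$
d(X,X')\le\frac{C\kappa}{a^n},\qquad\|g_K-g_{X'}\|_1\le C\Big(\frac{\kappa^2}{a^{2n}}+s(K)+\delta\Big).
$$
\end{lemma}

\begin{proof}
If $s(K)\ge\kappa$, take $X'=X$. Suppose $s(K)<\kappa$, and let $E=\{u\in\Sp:h_K(u)\le e^{(R+2)\delta}\}$. By Lemma 3.1(ii) and (2.2), every point of $E$ is within $t:=C\kappa/a^n\le a/8$ of $X$. Put
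$$
\gamma=t^2+s(K)+\delta\le C\kappa .
$$
By Lemma 4.1, $\bar V_K(\Sp\setminus E)\le s(K)+\delta$, and so $S_K(\Sp\setminus E)\le C\gamma$.

Let $X_1$ be the set of $x\in X$ for which $D(x,t)$ meets $E$. For one $x$ in each $G$-orbit of $X_1$, choose a point of $E\cap D(x,t)$, average it over the stabilizer of $x$, and normalize the average to a unit vector $x'$. Extend $x\mapsto x'$ equivariantly, and let $X'=\{x':x\in X_1\}$. Then $x'\in D(x,t)$. The average has length at least $1-t^2/2$, so convexity gives $h_K(x')\le1+C\gamma$. Hence
\begin{equation}\tag{6.1}
g_{X'}\le1+C\gamma\qquad\text{on }\partial K .
\end{equation}

For $x\in X_1$ choose a smooth function $0\le\chi_x\le1$, equal to $1$ on $D(x,t)$ and supported in $D(x,2t)$, with $|\nabla\chi_x|\le C/t$. The tangent field
$$
\xi(u)=\sum_{x\in X_1}\chi_x(u)\big(x'-(x'\cdot u)u\big)
$$
satisfies $|\xi|\le3t$ and $|\Div\xi|\le C$. If $y\in\partial K$ and $u=\nu_K(y)\in E\cap D(x,t)$, then
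$$
g_{X'}(y)\ge y\cdot x'=(x'\cdot u)h_K(u)+y\cdot\xi(u)\ge1-2t^2+y\cdot\xi(u).
$$
The points with $\nu_K(y)\notin E$ have total area at most $C\gamma$. So Lemma 6.1 gives
$$
\int_{\partial K}(g_{X'}-1)\,d\HH\ge-C\gamma .
$$
Together with (6.1), this yields $\int_{\partial K}|g_{X'}-1|\,d\HH\le C\gamma$. Since $g_K=1$ on $\partial K$, radial projection gives $\|g_K-g_{X'}\|_1\le C\gamma$.

It remains to show that $X_1=X$. If $x\in X\setminus X_1$, then $\dist(x,X')\ge7a/8$, and $g_X-g_{X'}\ge ca^2$ on $D(x,a/4)$. Then $ca^{n+1}\le\|g_X-g_{X'}\|_1\le C\kappa$, which contradicts the smallness of $\kappa$.
\end{proof}

\begin{lemma}
Let $\Omega\subset\X_N^G$ be a well with parameters $(a,\eta)$. Suppose $0<\kappa\le ca^n\min(a^n,\eta)$ and $\delta\le c\kappa^2$. Then there are $K\in\K^G$ and $X\in\overline\Omega$ with $K\subset RB$, $s(K)=0$ and $\|g_K-g_X\|_1\le4\kappa$.
\end{lemma}

\begin{proof}
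We apply Lemma 4.3 with $b=R$, so that $r\ge ca^n$, and with
$$
\psi(K)=\min_{X\in\overline\Omega}\|g_K-g_X\|_1 .
$$
If $W(K_0(X,t))\le v_0+2\eps$, then $V(K_0(X,t)\setminus P_X)\le C\eps$. So (a) follows from (2.2).

Let $L$ be as in (b), and let $X$ attain the minimum in $\psi(L)$. Then $v(X)\le v_0+C\kappa$, so $X\in\Omega$. Let $X'$ be given by Lemma 6.3, with $4\kappa$ in place of $\kappa$. Move each point of $X$ to the nearest point of $X'$ along a great circle. This is a path in $\X_N^G$, and by (2.3) we have $v\le v_0+C\kappa/a^n<v_0+\eta$ along it. Hence $X'\in\Omega$, and
$$
\kappa\le\psi(L)\le C\big(\kappa^2/a^{2n}+s(L)+\delta\big).
$$
It follows that $s(L)\ge\kappa/(2C)=:s_0$. Finally, $\kappa s_0>4\eps$ because $\delta\le c\kappa^2$.
\end{proof}

\begin{proof}[Proof of Theorem 1.3]
We take $G$ trivial.

(i) By Lemma 6.2 and the Blaschke selection theorem, it is enough to show that for large $q$ every $K\in\K$ with $s(K)=0$ lies in $5nB$. For $f=1$, estimates of this type appear in \cite{LL,RAJ}, and our use of the polar body follows \cite{LL}.

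Write $h=h_K$, and let $u_0$ be a contact point. The polar body $K^*\subset B$ has radial function $1/h$. It contains $\frac78u_0+\frac18K^*$, whose points have norm at least $3/4$. Therefore
$$
\int_{\{h\le4/3\}}h^{-n}\,d\sigma\ge8^{-n}\int h^{-n}\,d\sigma,
$$
and for $q>n$ this implies $\pi_K(\{h>2\})\le C(2/3)^{q-n}$.

Let $\rho e\in K$, where $\rho>0$ and $|e|=1$. Apply Lemma 6.1 to $\xi(u)=(e\cdot u)(e-(e\cdot u)u)$. Since $\int_{\partial K}(y\cdot e)(\nu_K\cdot e)\,d\HH=V(K)$ and $\bar V_K=\pi_K$, we get
$$
\int(e\cdot u)^2\,d\pi_K\ge\frac1n-\frac Cq .
$$
On the other hand, $\int u\,dS_K=o$ and $h(u)\ge\rho\,e\cdot u$, so
$$
\int\frac{|e\cdot u|}{h}\,d\pi_K=2\int\frac{(e\cdot u)_+}{h}\,d\pi_K\le\frac2\rho .
$$
Hence $1/n-C/q\le C(2/3)^{q-n}+4/\rho$, and $\rho\le5n$ for large $q$.

(ii) For bodies between $B$ and $RB$, convergence of the gauges in $L^1(\sigma)$ is equivalent to Hausdorff convergence. So it suffices to find, in any given $L^1$-neighbourhood of $\mathcal P$, a zero of $s$ contained in $RB$ for all large $q$.

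First let $\mathcal P$ be the set of minimizers with $N$ facets. By Lemma 3.3, for all small $\eta$ a minimizer lies in a well with parameters $(a,\eta)$, where $a$ does not depend on $\eta$. As $\eta\to0$, the closures of these wells shrink into any neighbourhood of the set of minimizers. The claim follows from Lemma 6.4 with $\eta$ and $\kappa$ small.

Now let $P_{X_0}$ be a nondegenerate Lindel\"of polytope, and let $\mathcal M=SO(n)X_0\subset\X_N$. Recall that $v_0=v(X_0)\le W(nB)$. The normal bundle of $\mathcal M$ splits into the positive and negative subbundles of the Hessian of $v$. This gives coordinates $(Y,w^+,w^-)$, with $Y\in\mathcal M$, on a tubular neighbourhood of $\mathcal M$. We take this neighbourhood so small that its members are $a$-separated for some $a\in(0,1]$, that $v\le v_0+1$ in it, and that $v$ has no critical points in it outside $\mathcal M$. By Taylor's formula, we may also assume that in it
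$$
v(Y,w^+,0)>v_0>v(Y,0,w^-)\qquad\text{for }w^\pm\ne0 .
$$
Let $\Omega=\{(Y,w^+,0):|w^+|<r_1\}$ with $r_1$ small. Let $\alpha(Y,w^+,w^-)$ be the value at $(Y,w^+,0)$ of a chart of $\Omega$ centred at $X_0$. With $b=R$, $r$ small, and then $\eta$ small, this is a link, and it does not depend on $q$.

Put $\psi(K)=\min_{X\in\mathcal M}\|g_K-g_X\|_1$, and fix a small $\kappa>0$. Condition (a) of Lemma 4.3 holds for large $q$, because $\eps\to0$ and $v>v_0$ on $\overline\Omega\setminus\mathcal M$. We claim that (b) holds for large $q$, with some $s_0>0$ independent of $q$.

Otherwise Lemma 6.2 gives a Lindel\"of body $L=\lim L_j$ with $\kappa\le\psi(L)\le4\kappa$, where $q_j\to\infty$ and $s(L_j)\to0$. Suppose $X$ is close to $\mathcal M$ and $\|g_L-g_X\|_1\le\kappa'$, where $0<\kappa'\le4\kappa$. Apply Lemma 6.3 to $L_j$, with $2\kappa'$ in place of $\kappa$, and pass to the limit along a subsequence. We get an $X'$ with
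$$
d(X,X')\le C\kappa'/a^n,\qquad\|g_L-g_{X'}\|_1\le C\kappa'^2/a^{2n}\le\kappa'/2 .
$$
Start with $X\in\mathcal M$ and $\kappa'=4\kappa$, and iterate. The configurations stay within $C\kappa/a^n$ of $\mathcal M$ and converge to some $X_\infty$ with $L=P_{X_\infty}$. As $L$ is a Lindel\"of body, $X_\infty$ is a critical point of $v$. Hence $X_\infty\in\mathcal M$ and $\psi(L)=0$, a contradiction.

Since $\kappa s_0>4\eps$ for large $q$, Lemma 4.3 gives a zero $K\subset RB$ of $s$ with $\psi(K)\le4\kappa$. As $\kappa$ can be arbitrarily small, the proof is complete.
\end{proof}

\section{The isotropic problem}

We place the facet normals on rings at $m$ latitudes. At each latitude the ring can be in one of two positions, and each of the $2^m$ choices gives its own well.

\begin{proof}[Proof of Theorem 1.4]
Write $\R^n=\R^{n-2}\times\mathbb C$. Let $m$ be large, and let $k\ge4$ be chosen below. Let $G$ be the product of the group of signed permutations of the coordinates of $\R^{n-2}$ and the dihedral group $G_k$ generated by $z\mapsto e^{2\pi i/k}z$ and $z\mapsto\bar z$.

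\emph{Step 1. The configurations.} Let $\Theta$ be the simplex of all sequences
$$
0=\theta_0\le\theta_1\le\dots\le\theta_m\le\theta_{m+1}=\pi/2 .
$$
For $\theta\in\Theta$ and $\iota\in\{0,1\}^m$, put $\iota_0=\iota_{m+1}=0$, and let $X(\theta,\iota)$ be the union of the $G$-orbits of the points
$$
\big(\cos\theta_j\,e_1,\ \sin\theta_j\,e^{i\pi\iota_j/k}\big),\qquad0\le j\le m+1 .
$$
We call the $j$-th orbit \emph{level} $j$, and we call the $G_k$-orbits \emph{rings}. Levels $0$ and $m+1$ ensure that $P_{X(\theta,\iota)}\subset nB$.

Let $\theta$ be interior to $\Theta$. The stabilizer of the displayed point fixes only a line if $j\in\{0,m+1\}$, and only the plane spanned by $(e_1,0)$ and $(0,e^{i\pi\iota_j/k})$ otherwise. Corresponding points of nearby invariant configurations have the same stabilizers. So, for fixed $\iota$, the sets $X(\theta,\iota)$ with $\theta$ interior to $\Theta$ form an open subset of $\X_N^G$, where $N=N(n,m,k)$.

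\emph{Step 2. The wells.} Let
$$
Q(\theta)=\{(y,z):\cos\theta_j\|y\|_\infty+\sin\theta_j|z|\le1\text{ for all }j\},\qquad U(\theta)=\log V(Q(\theta)).
$$
Since $\cos(\pi/k)g_{Q(\theta)}\le g_{X(\theta,\iota)}\le g_{Q(\theta)}$, we have
\begin{equation}\tag{7.1}
U(\theta)\le v(X(\theta,\iota))\le U(\theta)+Ck^{-2}.
\end{equation}
Polar coordinates for the pair $(\|y\|_\infty,|z|)$ show that $V(Q(\theta))$ is a dimensional constant times
$$
\int_0^{\pi/2}\big(\max_j\cos(\phi-\theta_j)\big)^{-n}\cos^{n-3}\phi\,\sin\phi\,d\phi .
$$

Suppose two consecutive angles differ by at most $\omega$. One of them has its index in $\{1,\dots,m\}$, and deleting it raises $U$ by at most $C\omega$. Some angle in $[\pi/8,3\pi/8]$ is at distance at least $c/m$ from all the remaining ones. Inserting it increases the maximum under the integral by at least $c/m^2$ on an interval of length $c/m$, and so lowers $U$ by at least $cm^{-3}$. Hence there are $\omega=c_2m^{-3}$ and $\eta=c_3m^{-3}$, with $c_2,c_3>0$ depending only on $n$, such that
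\begin{equation}\tag{7.2}
U(\theta)\ge\min_\Theta U+3\eta\qquad\text{if }\min_j(\theta_{j+1}-\theta_j)\le\omega .
\end{equation}
Take $k=\lceil20\pi/\omega\rceil$. For large $m$, the error term in (7.1) is at most $\eta$.

Fix $\iota$, and let $v_0=\min_\Theta v(X(\cdot,\iota))$. By (7.1) and (7.2), if $v(X(\theta,\iota))\le v_0+\eta$, then all the differences $\theta_{j+1}-\theta_j$ exceed $\omega$. For such a configuration, different rings are at distance at least $\omega/2$, while neighbouring points of a ring are at a distance between $c\omega/k$ and $\omega/10$. In particular, the configuration is $a$-separated with $a=cm^{-6}$.

By Step 1, the sets $X(\theta,\iota)$ with $v<v_0+\eta$ therefore form an open and closed subset of $\{X\in\X_N^G:v(X)<v_0+\eta\}$. A component $\Omega_\iota$ of this subset containing a minimum point is a well with parameters $(a,\eta)$.

\emph{Step 3. The solutions.} Let $m=\lceil2q^{1/(25n)}\rceil$ and $\kappa=ca^{2n}$. For large $q$ we have $a^n\le\eta$. Also $\kappa^2\ge cm^{-24n}$, so $\delta/\kappa^2\to0$ as $q\to\infty$. For each $\iota$, Lemma 6.4 gives $K_\iota\in\K^G$ and $X_\iota\in\overline{\Omega_\iota}$ with
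$$
s(K_\iota)=0,\qquad\|g_{K_\iota}-g_{X_\iota}\|_1\le4\kappa .
$$
By (4.2), a dilate of $K_\iota$ solves (1.1). Since $2^m\ge\exp(q^{1/(25n)})$, it remains to show that these solutions are pairwise non-congruent.

Suppose the solutions for $\iota$ and $\iota'$ are congruent. The group $G$ fixes only the origin, so both have their centroids there. Hence $K_{\iota'}=AK_\iota$ for some $A\in O(n)$. Then $V(P_{X_{\iota'}}\triangle P_{AX_\iota})\le C\kappa$, and Lemma 3.1(ii) gives
$$
d(AX_\iota,X_{\iota'})\le Ca^n\le Cm^{-18}.
$$
So there is a bijection $x\mapsto\tilde x$ from $X_\iota$ to $X_{\iota'}$ with $|\tilde x-Ax|\le Cm^{-18}$.

By the distance bounds in Step 2, this bijection maps rings onto rings. The centroid of a ring of level $j$ has norm $\cos\theta_j$, and for different levels these norms differ by at least $c\omega^2\ge cm^{-6}$. Both sets have $m+2$ levels, so the bijection preserves levels.

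Finally, let $x$ have level $j\in\{1,\dots,m\}$, and consider its inner products with the points of level $m+1$. The two largest are equal if $\iota_j=1$. If $\iota_j=0$, they differ by
$$
\sin\theta_j\,\big(1-\cos(2\pi/k)\big)\ge cm^{-9}.
$$
The bijection changes inner products by at most $Cm^{-18}$. Therefore $\iota_j=\iota_j'$ for all $j$.
\end{proof}

\end{document}
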